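\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem{construction}{Construction}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\Sep}{{\rm Sep}}
\newcommand{\zero}{\mathbf{0}}

\title{Medvedev Degrees of Contractible Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kihara constructed a contractible planar $\Pi^0_1$ dendroid with no computable point, and asked whether a contractible Euclidean $\Pi^0_1$ set, or a simply connected planar one, can be Medvedev complete.
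We construct a Medvedev complete contractible $\Pi^0_1$ dendroid in $\rr^3$, and show that there is no simply connected example in the plane.
We then determine the dimensions in which all Medvedev degrees of nonempty $\Pi^0_1$ classes are attained.
Every such degree contains a simply connected $\Pi^0_1$ continuum in $\rr^3$ and a contractible one in $\rr^4$.
Both dimensions are optimal, and some degree contains no $\Pi^0_1$ dendroid in any dimension.
In $\rr^5$, the contractible continuum can also be taken locally connected.
\end{abstract}

\section{Background}

A nonempty compact $\Pi^0_1$ set need not have a computable point, and one may ask how much easier it becomes to find a point when the set is topologically simple.
Miller \cite{Mil} proved that $\Pi^0_1$ spheres and balls in Euclidean space do have computable points.
Le Roux and Ziegler \cite{RZ} asked whether simple connectivity suffices in the plane.
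Kihara \cite{Kih} showed that it does not, by constructing a contractible planar $\Pi^0_1$ dendroid with no computable point.

Kihara's dendroid can be arranged so that each of its points computes a completion of Peano arithmetic, but the algorithm depends on the point.
A set for which one algorithm works at all points is called {\em Medvedev complete}.
He asked whether a simply connected planar $\Pi^0_1$ set can be Medvedev complete, and whether a contractible $\Pi^0_1$ set in any Euclidean space can be \cite[Section 5.2]{Kih}.

The closest later work is due to Brattka, Le Roux, Miller and Pauly \cite{BLMP}.
Their Theorem 7.1 yields a Medvedev complete planar $\Pi^0_1$ continuum, which is not path-connected.
Their Proposition 6.1 turns any nonempty $\Pi^0_1$ subset $P$ of the Cantor set into the path-connected set
\[(P\times[0,1]\times\{0\})\cup(P\times P\times[0,1])\cup([0,1]\times P\times\{1\})\]
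of the same Medvedev degree.
This set has essential loops as soon as $P$ has two points.

We answer both of Kihara's questions, and we also settle the corresponding problem for arbitrary degrees.

\begin{theorem}\label{thm:main}
For each class of continua below, the table gives the least $d$ such that the $\Pi^0_1$ members of the class in $\rr^d$ include {\rm (a)} a set without computable points; {\rm (b)} a Medvedev complete set; {\rm (c)} a set Medvedev equivalent to $P$, for every nonempty $\Pi^0_1$ class $P\subseteq 2^\nn$.
\begin{center}\upshape
\begin{tabular}{l|ccc}
 & (a) & (b) & (c)\\ \hline
continua & $2$ & $2$ & $3$\\
simply connected continua & $2$ & $3$ & $3$\\
contractible continua & $2$ & $3$ & $4$\\
contractible dendroids & $2$ & $3$ & none
\end{tabular}
\end{center}
\end{theorem}

Column (a) follows from Kihara's theorem, and the other upper bounds in the first row come from \cite{BLMP}.
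The remaining upper bounds are proved in Sections \ref{sec:dendroid}--\ref{sec:contr}.
They all use one dendroid, whose points record monotone walks along the edges of the Hilbert cube.
As in \cite{Mil,Kih}, a base point moves while a c.e.\ set is enumerated.
The lower bounds are proved in Section \ref{sec:lower}.
They use the argument of Moore's triod theorem \cite{Moo} in the plane, and the theorem of Conway--Gordon \cite{CG} and Sachs \cite{Sac} on linked cycles in $\rr^3$.

\section{Preliminaries}

\noindent
{\bf Basic Notation:}
We write $\hh=[0,1]^{\nn\times\nn}$ for the Hilbert cube, and identify other countable products of compact intervals with it when convenient.
For $x=(x_{mn})\in\hh$ we abbreviate $x_{nn}$ to $x_n$, and $\zero$ is the zero matrix.
The open $\varepsilon$-neighborhood of a set or point $K$ is $O(K;\varepsilon)$.
We put $w_n=2^{-n-1}$.
For a binary string $\sigma$, the set of its infinite extensions is $[\sigma]$, and $\sigma^-$ is $\sigma$ without its last bit.
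We say that $\sigma$ is {\em extendible} in $Q\subseteq 2^\nn$ if $[\sigma]$ meets $Q$.

Fix a computable family of nonempty open rational intervals $J_\sigma\subseteq(0,1)$, of length at most $2^{-|\sigma|}$, such that $J_{\sigma0}$ and $J_{\sigma1}$ have disjoint closures inside $J_\sigma$.
For $y\in2^\nn$, let $c(y)$ be the point of $\bigcap_nJ_{y\res n}$, and put $C=c(2^\nn)$.
Fix also uniformly computable functions $b_\sigma:[0,1]\to[0,1]$ equal to $0$ outside $J_\sigma$ and to $1$ on $J_{\sigma0}\cup J_{\sigma1}$.

\medskip
\noindent
{\bf Continuum Theory:}
Our references are Nadler \cite{Nad} and, for dimension, Hurewicz--Wallman \cite{HW}.
A {\em continuum} is a nonempty compact connected metric space.
It is {\em hereditarily unicoherent} if any two subcontinua have connected (possibly empty) intersection, and it is a {\em dendroid} if it is also arcwise connected.
Simply connected spaces are path-connected by definition.
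A {\em simple triod} is a space homeomorphic to the letter Y.

\medskip
\noindent
{\bf Computability Theory:}
We work in $\rr^d$, $2^\nn$, $\hh$ and their finite products.
A set is $\Pi^0_1$ if its complement is a c.e.\ union of rational open balls.
A {\em name} of a point is an enumeration of all rational open balls containing it; a point of $2^\nn$ may equivalently be given by its bits.
We write $Y\leq_MZ$ if a single Turing functional turns every name of a point of $Z$ into a name of a point of $Y$, and $Y\equiv_MZ$ if both directions hold.
A nonempty compact $\Pi^0_1$ set $Z$ is {\em Medvedev complete} if $P\leq_MZ$ for every nonempty $\Pi^0_1$ class $P\subseteq2^\nn$.
This agrees with the definition by completions of Peano arithmetic (see Simpson \cite{Sim}).

We use effective compactness freely.
If $Y$ is compact and $\Pi^0_1$, then inclusion of $Y$ in a c.e.\ open set is semidecidable, and computable images of $Y$ are $\Pi^0_1$.
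A computable injection on $Y$ has a computable inverse, so it preserves the Medvedev degree.
These facts are uniform, given a bound on $Y$, and they relativize.

For disjoint $A,B\subseteq\nn$, let $\Sep(A,B)$ be the class of all $a\in2^\nn$ equal to $1$ on $A$ and to $0$ on $B$.
Put $A^*=\{e:\varphi_e(0)=1\}$ and $B^*=\{e:\varphi_e(0)=0\}$.
We recall why $\Sep(A^*,B^*)$ is Medvedev complete, and hence has no computable element.

\begin{lemma}\label{lem:sep}
Let $P\subseteq2^\nn$ be $\Pi^0_1$.
From $a\in\Sep(A^*,B^*)$ and a string $\sigma$ extendible in $P$, one can uniformly compute an element of $P\cap[\sigma]$.
\end{lemma}

\begin{proof}
Let $e$ be an index of the program which waits until some $\sigma i$ is seen not to be extendible, and then outputs $1-i$.
Then $\sigma$ followed by $a(e)$ is extendible.
Iterate this step.
\end{proof}

The next lemma is a form of the effective Menger--N\"obeling theorem (compare \cite{Kih2}).
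Let $\mathcal{F}_d$ be the space of continuous maps $f:\hh\to\rr^d$ with $f(\zero)=0$.
With the supremum metric and the rational polynomial maps, it is a complete computable metric space.

\begin{lemma}\label{lem:embed}
Let $Y\subseteq\hh$ be $\Pi^0_1$ with $\dim Y\leq n$, and let $\mathcal{U}_0,\mathcal{U}_1,\dots$ be uniformly c.e.\ dense open subsets of $\mathcal{F}_{2n+1}$.
Then some computable $f\in\bigcap_i\mathcal{U}_i$ is injective on $Y$.
\end{lemma}

\begin{proof}
Let $\mathcal{V}_k$ consist of all $f$ such that $f(x)\neq f(x')$ whenever $x,x'\in Y$ are at distance at least $2^{-k}$.
These sets are uniformly c.e.\ open by effective compactness.
Embeddings are dense among the maps $Y\to\rr^{2n+1}$ \cite[Theorem V 2]{HW}, so Tietze's theorem and a small translation show that $\mathcal{V}_k$ is dense.
Now search for nested rational closed balls, with radii tending to $0$, which lie in $\mathcal{U}_0,\mathcal{V}_0,\mathcal{U}_1,\mathcal{V}_1,\dots$ in turn.
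Their common point is the required $f$.
\end{proof}

\section{Medvedev Completeness of Dendroids}\label{sec:dendroid}

\begin{theorem}\label{thm:dendroid}
There is a Medvedev complete contractible $\Pi^0_1$ dendroid in $\rr^3$.
\end{theorem}

\begin{proof}
Imagine a walk which starts at the origin of $[0,1]^\nn$ and raises coordinates from $0$ to $1$, one at a time and in any order.
A point of our space records the present position together with the order used so far.

\begin{construction}\label{con:D}
Let $D$ be the set of all $x\in\hh$ for which there is a linear order $\prec$ on $\nn$, called a {\em witness} for $x$, such that
\begin{equation}\label{eq:D}
m\prec n\quad\Longrightarrow\quad x_{mn}=x_n,\quad x_{nm}=0,\quad\text{and}\quad x_n(1-x_m)=0.
\end{equation}
The pairs $(x,\prec)$ satisfying (\ref{eq:D}) form a compact $\Pi^0_1$ set $\tilde D$, so $D$ is $\Pi^0_1$.

Let $A$ and $B$ be disjoint c.e.\ sets, and let $a_0,a_1,\dots$ be the elements of $A$ in order of enumeration, without repetition.
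Define $X=X(A,B)$ to be the set of all $x\in D$ such that
\[x_n=0\ \text{ for }n\in B,\qquad x_{a_k}=1,\qquad x_{ma_k}=0\ \text{ for }m\notin\{a_0,\dots,a_k\},\]
where $k$ ranges over all indices for which $a_k$ exists.
\end{construction}

Clearly $X$ is $\Pi^0_1$.
Every witness for a point of $X$ begins with $a_0\prec a_1\prec\cdots$.
There is exactly one $r\in X$ with $r_n=0$ for all $n\notin A$, and we call it the {\em root} of $X$.

For $S\subseteq\nn$, let $\pi_S(x)$ keep the entries $x_{mn}$ with $m,n\in S$ and replace the others by $0$.
Then $\pi_S(D)\subseteq D$, since we may move the numbers outside $S$ to the end of a witness.
If $S\supseteq A$, then also $\pi_S(X)\subseteq X$.
We write $\pi_N$ for $\pi_{\{0,\dots,N-1\}}$.

\begin{claim}
The set $D$ is a hereditarily unicoherent continuum, and $\dim D\leq 1$.
\end{claim}

For a word $u$ over $\{0,\dots,N-1\}$ without repeated letters, let $x^u_{mn}=1$ if $m$ and $n$ occur in $u$ and $m$ is not later than $n$, and let $x^u_{mn}=0$ otherwise.
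By (\ref{eq:D}), the nonzero points of $\pi_N(D)$ are exactly the points $(1-\lambda)x^u+\lambda x^{un}$ with $0<\lambda\leq1$, and the point determines $un$ and $\lambda$.
So $\pi_N(D)$ is a finite tree with vertices $x^u$.
Since $D$ is the inverse limit of these trees, it is a continuum of dimension at most $1$.
If $K$ and $L$ are subcontinua of $D$, then $K\cap L$ is the inverse limit of the compact connected sets $\pi_N(K)\cap\pi_N(L)$, and so it is connected.

\begin{claim}
The set $X$ is contractible.
\end{claim}

For $(x,\prec)\in\tilde D$ and $u\in[0,1]$, put $s_n=\sum_{m\prec n}w_m$ and
\begin{equation}\label{eq:cut}
\kappa_u(x)_{mn}=\min\bigl\{x_{mn},\ \max\{0,(u-s_n)/w_n\}\bigr\}.
\end{equation}
This does not depend on the witness.
Indeed, if $x_n=0$ then the entry is $0$, and if $x_n>0$ then the predecessors of $n$ are the $m\neq n$ with $x_{mn}>0$.
The formula is continuous on the compact space $\tilde D\times[0,1]$, so $\kappa$ is continuous on its quotient $D\times[0,1]$.

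If $m\prec n$ and $\kappa_u(x)_n>0$, then $x_m=1$ and $u\geq s_n\geq s_m+w_m$, so $\kappa_u(x)_m=1$.
The other two equations in (\ref{eq:D}) are clearly preserved.
Hence $\prec$ witnesses $\kappa_u(x)\in D$.
Note that $\kappa_1$ is the identity, and that $\kappa_u$ never increases an entry.

Put $\alpha=\sum_{n\in A}w_n$.
For $x\in X$ we have $s_n+w_n\leq\alpha$ if $n\in A$, and $s_n\geq\alpha$ if $n\notin A$.
Therefore $\kappa_u(X)\subseteq X$ for $\alpha\leq u\leq1$, and $\kappa_\alpha(X)=\{r\}$.
This proves the claim.
The two claims together show that $X$ is a dendroid.

\begin{claim}
$\Sep(A,B)\leq_MX$.
\end{claim}

Given a name of $x\in X$ and a number $n$, wait until $x_n>0$ or $x_n<1$ is confirmed.
Output $1$ in the first case and $0$ in the second.
The first case is impossible for $n\in B$, and the second is impossible for $n\in A$.

\medskip

Thus $X(A^*,B^*)$ is Medvedev complete, and Lemma \ref{lem:embed} embeds it computably into $\rr^3$.
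\end{proof}

\section{Degrees of Simply Connected Continua}\label{sec:simply}

\begin{theorem}\label{thm:simply}
Every nonempty $\Pi^0_1$ class $P\subseteq2^\nn$ is Medvedev equivalent to a path-connected $\Pi^0_1$ continuum in $\rr^3$ all of whose homotopy groups vanish.
\end{theorem}

\begin{proof}
We join $X=X(A^*,B^*)$ to $P\times[0,1]$ by many threads.
Only the threads which start at the root $r$ converge.
The others oscillate, as in the Warsaw circle.

\begin{construction}
Let $V=\{x\in X:(\forall n)\ x_n\in\{0,1\}\}$.
This is a zero-dimensional $\Pi^0_1$ set containing $r$.
For $x\in V$ and $0<s\leq1$, define $\omega(s,x)$ by
\[\omega(2^{-2k},x)=0,\qquad\omega(2^{-2k-1},x)=\sum_{n\notin\{a_0,\dots,a_k\}}w_nx_n\qquad(k\in\nn),\]
and by linear interpolation in $s$.
Then $\omega$ is computable, $\lim_{s\to0}\omega(s,r)=0$, and $\lim_{s\to0}\omega(s,x)$ does not exist for $x\neq r$.
Let $Y$ be the union of the following three sets:
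\begin{align*}
Y^{\rm top}&=\{(1,x,0,0):x\in X\},\\
Y^{\rm mid}&=\{(s,\,sx,\,(1-s)c(y),\,\omega(s,x)):0<s<1,\ x\in V,\ y\in P\},\\
Y^{\rm bot}&=\{(0,\zero,c(y),u):y\in P,\ u\in[0,1]\}.
\end{align*}
\end{construction}

The set of all $(s,x,y,u)\in[0,1]\times V\times P\times[0,1]$ such that $s=0$ or $u=\omega(s,x)$ is $\Pi^0_1$.
Its image under the map $(s,x,y,u)\mapsto(s,sx,(1-s)c(y),u)$, together with $Y^{\rm top}$, is $Y$.
So $Y$ is compact and $\Pi^0_1$.

The open subset $Y^{\rm mid}$ is homeomorphic to $(0,1)\times V\times P$.
We call its components the {\em threads}, and index them by $(x,y)\in V\times P$.
By the countable sum theorem, $\dim Y\leq1$.
Put $p=(1,r,0,0)$, and let $\Lambda_y$ be the union of the thread $(r,y)$ and the segment of $Y^{\rm bot}$ belonging to $y$.
Then $\Lambda_y\cup\{p\}$ is an arc.
Since every thread converges to a point of $Y^{\rm top}$ as $s\to1$, the set $Y$ is path-connected.

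\begin{claim}
The set $Y$ contains no Jordan curve.
\end{claim}

None of the three parts contains one, so a Jordan curve $\Gamma\subseteq Y$ must meet both $Y^{\rm mid}$ and its complement.
Each component of $\Gamma\cap Y^{\rm mid}$ is then an open subarc of $\Gamma$ lying in one thread.
It is open and closed in that thread, so it is the whole thread.
An open subarc of $\Gamma$ has a limit at both ends, so this thread is of the form $(r,y)$.
Hence $p\in\Gamma$, and $\Gamma\setminus\{p\}$ is a connected subset of $(Y^{\rm top}\setminus\{p\})\cup\bigcup_y\Lambda_y$ which meets some $\Lambda_y$.
But $\Lambda_y$ is a component of that set.
So $\Gamma$ lies in the arc $\Lambda_y\cup\{p\}$, which is absurd.

It follows that the image of any sphere of positive dimension in $Y$ is a locally connected continuum without Jordan curves, that is, a dendrite.
Dendrites are contractible, so all homotopy groups of $Y$ vanish.

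\begin{claim}
$Y\equiv_MP$.
\end{claim}

The map $y\mapsto(0,\zero,c(y),0)$ shows that $Y\leq_MP$.
Conversely, given a point of $Y$, wait until its first coordinate $s$ is confirmed to satisfy $s<1$ or $s>0$.
In the first case the third coordinate gives an element of $P$.
In the second case the second coordinate gives a point of $X$, which is Medvedev complete.

\medskip

Finally, Lemma \ref{lem:embed} embeds $Y$ computably into $\rr^3$.
\end{proof}

\section{Degrees of Contractible Continua}\label{sec:contr}

\begin{theorem}\label{thm:contr}
Every nonempty $\Pi^0_1$ class $P\subseteq2^\nn$ is Medvedev equivalent to a contractible $\Pi^0_1$ continuum in $\rr^4$.
\end{theorem}

We start from a product $[0,1]\times X$ and, for each $y\in P$, collapse a subdendroid of the fiber over $c(y)$ to a point computable from $y$.
Fix a computable bijection $\sigma\mapsto\#\sigma$ from binary strings onto $3\nn+2$.
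Throughout this section $X=X(A,B)$, where
\begin{align*}
A&=\{3e,3e+1:e\in A^*\}\cup\{\#\sigma:\sigma\text{ is not extendible in }P\},\\
B&=\{3e,3e+1:e\in B^*\}.
\end{align*}
(Coding each $e$ twice is needed only for Theorem \ref{thm:peano}.)
Put
\[D_\sigma=\{x\in D:x_{\#\tau}=0\text{ for all }\tau\subseteq\sigma\},\qquad D_y=\bigcap_nD_{y\res n}.\]
Then $\pi_N(D_\sigma)=D_\sigma\cap\pi_N(D)$ is the subtree of words avoiding the letters $\#\tau$ with $\tau\subseteq\sigma$, and it contains $\zero$.
The union of these subtrees is dense in $D_\sigma$, so the $D_\sigma$ are uniformly computable compact sets.
Moreover $\kappa_u(D_y)\subseteq D_y$, and $r\in D_y$ for every $y\in P$.

\begin{lemma}\label{lem:decode}
Let $G$ be a computable map from $[0,1]\times D$ into $\rr^3$ or $\hh$ such that:
\begin{enumerate}
\item[\rm(G1)] for each $y\in2^\nn$, we have $G(c(y),x)=0$ if and only if $x\in D_y$;
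\item[\rm(G2)] if $G(t,x)=G(t,x')$ and $(t,G(t,x))\notin C\times\{0\}$, then $x_n\neq x'_n$ for at most one $n$.
\end{enumerate}
Then $Z_G=\{(t,G(t,x)):t\in[0,1],\ x\in X\}$ is a $\Pi^0_1$ continuum, and $Z_G\equiv_MP$.
\end{lemma}

\begin{proof}
The set $Z_G$ is a computable image of $[0,1]\times X$.
For $y\in P$ it contains $(c(y),G(c(y),r))=(c(y),0)$, so $Z_G\leq_MP$.

Now let a name of $(t,v)\in Z_G$ be given.
The set $E=\{x\in X:G(t,x)=v\}$ is nonempty, and is $\Pi^0_1$ uniformly in the name.
Our output so far is a string $\sigma$, initially empty.
We search for $i<2$ such that $t\in J_{\sigma i}$ and $x_{\#(\sigma i)}<1$ for all $x\in E$.
When $i$ is found, we replace $\sigma$ by $\sigma i$ and repeat.
Since $\emptyset\neq E\subseteq X$, we then have $\#(\sigma i)\notin A$, so the output is always extendible in $P$.

In parallel, we try to confirm that $(t,v)\notin C\times\{0\}$.
If this never happens, then $t=c(y)$ and $E\subseteq D_y$ for some $y$.
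Every search then succeeds, and we output $y$, which lies in $P$.
If it does happen, we stop the search.
By (G2), for each $e$, one of the coordinates $x_{3e}$, $x_{3e+1}$ is constant on $E$.
So we can find one of the two which is positive throughout $E$, or less than $1$ throughout $E$.
Put $a(e)=1$ or $a(e)=0$ accordingly.
Then $a\in\Sep(A^*,B^*)$, and Lemma \ref{lem:sep} extends the current $\sigma$ to an element of $P$.
\end{proof}

To carry out the collapse inside $\rr^3$, we effectivize the classical shrinking of cellular sets (see Brown \cite{Bro}).
A {\em push} is a map of $\rr^3$ of the form
\[z\mapsto z+\max\{0,\delta-|z-q|\}\,v\qquad(q,v\in\mathbb{Q}^3,\ |v|<1,\ \delta\in\mathbb{Q},\ \delta>0).\]
It is the identity plus a contraction, and hence a homeomorphism.
Its {\em carrier} is the closed ball with center $q$ and radius $\delta$.
A {\em move} $\Psi$ is a finite composition of pushes, given as a list, and its carrier is the union of their carriers.
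For $s\in[0,1]$, let $\Psi^s$ be obtained by multiplying every $v$ by $s$.
Each $\Psi^s$ is a homeomorphism fixing all points outside the carrier, so it maps the carrier onto itself.

\begin{lemma}\label{lem:tree}
Let $T\subseteq\rr^3$ be a finite tree with straight edges and rational vertices, one of which is $0$.
Let $U\supseteq T$ and $W\ni0$ be open.
Then some move with carrier in $U\setminus\{0\}$ maps $T$ into $W$.
\end{lemma}

\begin{proof}
We use induction on the number of edges, the case $T=\{0\}$ being trivial.
Let $[a,b]$ be an edge with $b\neq0$ a leaf, and let $\Psi'$ be a move for $T'=T\setminus(a,b]$.
The open set $\Psi'^{-1}(W)$ contains $T'\cup[a,a']$ for some rational $a'\in(a,b)$.
Choose a rational $\delta>0$ such that all closed $\delta$-balls centered on $[a',b]$ lie in $U\setminus T'$.
Let $v$ be a positive rational multiple of $a-b$ with $|v|<1$.
The push with parameters $q\in[a',b]$, $v$ and $\delta$ fixes $T'$ and maps $[a,q]$ onto the shorter segment $[a,q+\delta v]$.
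Finitely many such pushes map $T$ into $T'\cup[a,a']$.
Follow them by $\Psi'$.
\end{proof}

\begin{lemma}\label{lem:shrink}
There is a computable $f\in\mathcal{F}_3$, injective on $D$, with the following property.
For all $\sigma$ and $k$, some move with carrier in $O(f(D_\sigma);2^{-k})\setminus\{0\}$ maps $f(D_\sigma)$ into $O(0;2^{-k})$.
\end{lemma}

\begin{proof}
Let $\mathcal{U}_{\sigma,k}$ be the set of $f\in\mathcal{F}_3$ for which such a move exists.
These sets are uniformly c.e.\ open, because the $D_\sigma$ are uniformly computable compact sets.
By Lemma \ref{lem:embed}, it suffices to show that they are dense.

Given $f$ and $\varepsilon>0$, take $N$ with $|f-f\circ\pi_N|<\varepsilon$.
By general position, there is a piecewise linear embedding $g$ of the tree $\pi_N(D)$ into $\rr^3$, with rational vertices, such that $g(\zero)=0$ and $|g-f|<\varepsilon$ on $\pi_N(D)$.
By Tietze's theorem, the map $g\circ\pi_N$ on $D$ extends to some $f'\in\mathcal{F}_3$ within $2\varepsilon$ of $f$.
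Lemma \ref{lem:tree} applies to $f'(D_\sigma)=g(\pi_N(D_\sigma))$, so $f'\in\mathcal{U}_{\sigma,k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contr}]
Take $f$ from Lemma \ref{lem:shrink}, and put $K_\sigma=f(D_\sigma)$.

\begin{construction}
We choose moves $\Psi_\sigma$ by recursion on $n=|\sigma|$.
Writing $\Phi_\sigma=\Psi_{\sigma\res0}\circ\Psi_{\sigma\res1}\circ\dots\circ\Psi_\sigma$, we require:
\begin{enumerate}
\item[(M1)] the carrier of $\Psi_\sigma$ lies in $O(K_\sigma;2^{-n})\setminus\{0\}$;
\item[(M2)] $\Phi_\sigma(K_\sigma)\subseteq O(0;2^{-n})$;
\item[(M3)] if $n>0$, then $\Phi_{\sigma^-}$ maps the carrier of $\Psi_\sigma$ into $O(0;2^{-n+1})$.
\end{enumerate}
For $n>0$, the homeomorphism $\Phi_{\sigma^-}$ fixes $0$ and maps $K_\sigma\subseteq K_{\sigma^-}$ into $O(0;2^{-n+1})$.
So, for every $\sigma$, Lemma \ref{lem:shrink} with $k$ large provides a suitable move.
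The requirements are semidecidable, so we can find one by searching.

For $t\in[0,1]$, put
\[\Theta_{n,t}(z)=z+\sum_{|\sigma|=n}\bigl(\Psi_\sigma^{b_\sigma(t)}(z)-z\bigr),\qquad G_{n,t}=\Theta_{0,t}\circ\dots\circ\Theta_{n,t}.\]
Thus $\Theta_{n,t}=\Psi_\sigma^{b_\sigma(t)}$ if $t\in J_\sigma$ and $|\sigma|=n$, and $\Theta_{n,t}$ is the identity if there is no such $\sigma$.
Define $G(t,x)=\lim_nG_{n,t}(f(x))$.
\end{construction}

\begin{claim}
The map $G$ is computable and satisfies (G1).
Moreover, $G(t,\cdot)$ is injective on $D$ if $t\notin C$, and on $D\setminus D_y$ if $t=c(y)$.
\end{claim}

If $t\in J_\sigma$ and $|\sigma|=n>0$, then $G_{n-1,t}=\Phi_{\sigma^-}$.
So (M3) gives $|G_{n,t}-G_{n-1,t}|\leq2^{-n+2}$ for all $t$, and $G$ is computable.
If $t\notin C$, then the sequence of homeomorphisms $G_{n,t}$ is eventually constant, so $G(t,\cdot)$ is injective.

Let $t=c(y)$, so that $G_{n,t}=\Phi_{y\res n}$.
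For $x\in D_y$, (M2) gives $G(t,x)=0$.
For $x\notin D_y$, the point $f(x)$ has positive distance from some $K_{y\res m}$.
By (M1), we then have $G(t,x)=\Phi_{y\res n}(f(x))$ for all large $n$.
Each $\Phi_{y\res n}\circ f$ is injective on $D$ and sends $\zero\in D_y$ to $0$.
Hence $G(t,\cdot)$ is injective and nowhere zero on $D\setminus D_y$.

\medskip

By Lemma \ref{lem:decode}, $Z_G\subseteq\rr^4$ is a $\Pi^0_1$ continuum Medvedev equivalent to $P$.

\begin{claim}
The set $Z_G$ is contractible.
\end{claim}

By the previous claim, $Z_G$ is the quotient of $[0,1]\times X$ in which each nonempty set $\{c(y)\}\times(X\cap D_y)$ is collapsed to a point.
The homotopy $(t,x)\mapsto(t,\kappa_u(x))$, where $u$ runs from $1$ down to $\alpha$, maps each of these sets into itself.
So it induces a homotopy on $Z_G$ from the identity to a map into the arc $\{(t,G(t,r)):t\in[0,1]\}$.
\end{proof}

With one more dimension we also obtain local connectivity.

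\begin{theorem}\label{thm:peano}
Every nonempty $\Pi^0_1$ class $P\subseteq2^\nn$ is Medvedev equivalent to a contractible and locally connected $\Pi^0_1$ continuum in $\rr^5$.
\end{theorem}

\begin{proof}
Compute pairwise disjoint finite sets $T_n\subseteq[0,1]\setminus C$ of rationals such that $T_n$ meets every subinterval of length $2^{-n}$.
Let $d_n(t)$ and $d_C(t)$ be the distances from $t$ to $T_n$ and to $C$.
Put
\begin{align*}
\gamma(t,x)&=d_C(t)+\sum_\sigma w_{\#\sigma}\,b_\sigma(t)\,d_{\#\sigma}(t)\,x_{\#\sigma},\\
G(t,x)&=\tfrac12\gamma(t,x)\cdot\bigl(1,\ (d_m(t)d_n(t)x_{mn})_{m,n}\bigr),
\end{align*}
and $q(t,x)=(t,G(t,x))$.
Then $G$ vanishes exactly on the sets $\{c(y)\}\times D_y$.
For $x\neq x'$, the equation $G(t,x)=G(t,x')$ holds in exactly two cases:
$t=c(y)$ and $x,x'\in D_y$; or $t\in T_n$ and $x,x'$ agree outside the $n$-th row and column.
So Lemma \ref{lem:decode} applies.
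Each fiber of $Z_G$ over $[0,1]$ is homeomorphic to a closed subset of $D$, or to $X$ with a closed set collapsed to a point.
The fibers therefore have dimension at most $1$, and $\dim Z_G\leq2$ by \cite[Theorem VI 7]{HW}.
By Lemma \ref{lem:embed}, $Z_G$ embeds computably into $\rr^5$.

\begin{claim}
The set $Z_G$ is contractible.
\end{claim}

Define $s_n(t)$, $\alpha(t)$ and $\kappa^t_u$ as in Section \ref{sec:dendroid}, with the weights $w_nd_n(t)$ in place of $w_n$.
When $d_n(t)=0$, read the quotient in (\ref{eq:cut}) as $1$ if $u\geq s_n(t)$, and as $0$ otherwise.
As before, $\kappa^t_1$ is the identity, and $\kappa^t_u(X)\subseteq X$ for $u\geq\alpha(t)$.
For $x\in X$, the point $\kappa^t_{\alpha(t)}(x)$ agrees with $r$ in every column $n$ with $d_n(t)>0$, so $q(t,\kappa^t_{\alpha(t)}(x))=q(t,r)$.

The map $G$ is a continuous function of $t$ and the products $d_n(t)x_{mn}$, and
\[d_n(t)\,\kappa^t_u(x)_{mn}=\min\bigl\{d_n(t)x_{mn},\ \max\{0,(u-s_n(t))/w_n\}\bigr\}.\]
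Hence $q(t,\kappa^t_u(x))$ is continuous in $(t,u,x)$.
It depends only on $u$ and $q(t,x)$.
Indeed, $\kappa^t_u$ preserves each $D_y$; and if $t\in T_n$, then $n$ has weight $0$, so the $n$-th row and column do not affect the other entries.
Taking $u=\max\{\lambda,\alpha(t)\}$, with $\lambda$ running from $1$ to $0$, we deform $Z_G$ into the arc $q([0,1]\times\{r\})$.

\begin{claim}
The set $Z_G$ is locally connected.
\end{claim}

By Sierpi\'nski's criterion \cite[Chapter VIII]{Nad}, it suffices to cover $Z_G$ by finitely many connected subsets of arbitrarily small diameter.
Fix $N$ and put $S=A\cup\{0,\dots,N-1\}$.
For $x\in X$ and $a\in A$, the $a$-th column of $x$ is that of $r$, and $x_{an}=x_n$ for $n\notin A$.
So $\pi_N$ embeds the continuum $\pi_S(X)$ into a finite tree.
Cover $\pi_S(X)$ by finitely many subcontinua $L$ of diameter less than $2^{-N}$, and cover $[0,1]$ by finitely many closed subintervals $I$ of length $2^{-N}$.
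The compact sets
\[Z(I,L)=q\bigl(I\times(X\cap\pi_S^{-1}(L))\bigr)\]
cover $Z_G$, and their diameters tend to $0$ uniformly as $N\to\infty$.

The set $Z(I,L)$ contains the connected set $q(I\times L)$.
Given $x\in X\cap\pi_S^{-1}(L)$, put $x^{(k)}=\pi_{S\cup\{n:n\geq k\}}(x)$ for $k\geq N$.
Then $x^{(N)}=x$ and $x^{(k)}\to\pi_S(x)\in L$.
The arcs $q(I\times\{x^{(k)}\})$ and $q(I\times\{x^{(k+1)}\})$ lie in $Z(I,L)$ and meet over a point of $I\cap T_k$.
So the union of all these arcs is connected, and its closure meets $q(I\times L)$.
Hence $Z(I,L)$ is connected.
\end{proof}

\section{Lower Bounds on the Dimension}\label{sec:lower}

\begin{theorem}\label{thm:plane}
No simply connected $\Pi^0_1$ continuum in $\rr^2$ is Medvedev complete.
\end{theorem}

\begin{theorem}\label{thm:generic}
There is a nonempty $\Pi^0_1$ class $P^\dagger\subseteq2^\nn$ such that every $\Pi^0_1$ continuum $Z\subseteq\rr^d$ with $Z\equiv_MP^\dagger$ satisfies the following:
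\begin{enumerate}
\item $Z$ is not hereditarily unicoherent;
\item $d\geq3$;
\item if $Z$ is contractible, then $d\geq4$.
\end{enumerate}
\end{theorem}

Both proofs use the space $\mathcal{K}$ of nonempty closed subsets of $2^\nn$.
A member $Q$ of $\mathcal{K}$ is given by the sequence $(Q\res n)_{n\in\nn}$, where $Q\res n$ is the set of strings of length $n$ extendible in $Q$.
A class $\mathcal{C}\subseteq\mathcal{K}$ is $\Pi^0_1$ if $Q\notin\mathcal{C}$ is semidecidable from this sequence.
Coding finite sets of strings by numbers, we can list these classes as $\mathcal{C}_e=\{Q:(\forall n)\ Q\res n\notin W_e\}$, where $W_e$ is the $e$-th c.e.\ set.

Suppose that $P\subseteq2^\nn$ and $Z\subseteq\rr^d$ are nonempty compact $\Pi^0_1$ sets, and fix a functional witnessing $P\leq_MZ$.
Consider the finite lists of rational balls on which this functional outputs an extension of $\sigma$.
Let $U_\sigma$ be the union of the intersections of these lists.
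The sets $U_\sigma$ are uniformly c.e.\ open.
For each $n$, those with $|\sigma|=n$ cover $Z$.
If $U_\sigma$ meets $Z$, then $\sigma$ is extendible in $P$, since a finite list of balls containing a point extends to a name of that point.
For $Q\in\mathcal{K}$, put
\[F(Q)=Z\setminus\bigcup\{U_\sigma:\sigma\text{ is not extendible in }Q\}.\]
Then $F(Q)$ is $\Pi^0_1$ uniformly in $Q$, the map $F$ is monotone, and $F(P)=Z$.
Moreover,
\begin{equation}\label{eq:disj}
Q\cap Q'=\emptyset\quad\Longrightarrow\quad F(Q)\cap F(Q')=\emptyset,
\end{equation}
because $Q\res n$ and $Q'\res n$ are disjoint for some $n$.

\begin{definition}
A {\em cubical set} in $\rr^d$ is a finite union of closed dyadic cubes.
A compact set $Z\subseteq\rr^d$ is {\em pinned} if there is a decidable family $\mathcal{L}$ of cubical sets which contains every cubical neighborhood of $Z$, and any two members of which meet.
\end{definition}

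\begin{lemma}\label{lem:pinned}
If $P\leq_MZ$ as above and $Z$ is pinned, then there is a $\Pi^0_1$ class $\mathcal{C}\subseteq\mathcal{K}$ which contains every closed $Q\supseteq P$, and any two members of which meet.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ consist of all $Q$ such that every cubical neighborhood of $F(Q)$ is in $\mathcal{L}$.
This class is $\Pi^0_1$ by effective compactness.
If $Q\supseteq P$, then $F(Q)=Z$, so $Q\in\mathcal{C}$.
If $Q\cap Q'=\emptyset$, then $F(Q)$ and $F(Q')$ have disjoint cubical neighborhoods by (\ref{eq:disj}), so $Q$ and $Q'$ are not both in $\mathcal{C}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $Z\subseteq\rr^2$ be a simply connected $\Pi^0_1$ continuum, and suppose that $P=\Sep(A^*,B^*)\leq_MZ$.
We derive a contradiction by finding a computable element of $P$.

\medskip
\noindent
{\bf Case 1.}
Suppose that $Z$ contains a simple triod.
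We follow Moore \cite{Moo}.
Take a small cubical square $S$ with the branch point in its interior and the three endpoints outside it.
The three arms first reach the boundary of $S$ at three distinct points.
Enclose these points in disjoint boundary arcs $I_1,I_2,I_3$ with dyadic endpoints.
Let $\mathcal{L}$ consist of the cubical sets $L$ such that some component of $L\cap S$ meets all three arcs.
This family is decidable and contains all cubical neighborhoods of $Z$.

Suppose that two members were disjoint.
Then $S$ would contain two disjoint polygonal trees, each meeting every $I_j$.
Choose a point $u_j$ just outside $S$ near $I_j$, join it to both trees by arcs running outside $S$ along $I_j$, and join $u_1,u_2,u_3$ to one further exterior point.
This gives a plane graph with a $K_{3,3}$ minor, which is impossible.
So $Z$ is pinned.

Take $\mathcal{C}$ from Lemma \ref{lem:pinned}, and put $Q_{n,i}=\{a\in2^\nn:a(n)=i\}$.
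For each $n$ we can find some $i_n<2$ with $Q_{n,i_n}\notin\mathcal{C}$, and then $P\not\subseteq Q_{n,i_n}$.
Thus $i_n=0$ for $n\in A^*$, and $i_n=1$ for $n\in B^*$.
So $n\mapsto1-i_n$ is a computable element of $P$.

\medskip
\noindent
{\bf Case 2.}
Suppose that $Z$ contains no simple triod.
It suffices to find a computable point of $Z$, and we may assume that $Z$ is not a singleton.
There is no Jordan curve in $Z$: it could not be all of $Z$, and an arc reaching it from another point would create a simple triod.

Fix $o\in Z$.
Any two arcs in $Z$ starting at $o$ now either meet only in $o$ or are nested, and no three of them meet pairwise only in $o$.
So these arcs form at most two chains under inclusion.
In each chain, choose a countable subchain whose union is dense in the union of the chain.
Either this subchain is cofinal, or one arc of the chain contains all its members and, being closed, is the whole union.
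Hence $Z$ is a countable union of arcs.

By the Baire category theorem, some open subset of $Z$ is homeomorphic to $\rr$.
Any such open subset of a compact Euclidean $\Pi^0_1$ set contains a computable point \cite[Theorem 3.3]{CCHI}.
\end{proof}

The class $P^\dagger$ comes from a finite injury argument, in the spirit of the generic c.e.\ sets of Ingrassia \cite{Ing} and Jockusch \cite{Joc}.

\begin{lemma}\label{lem:generic}
There is a nonempty $\Pi^0_1$ class $P^\dagger\subseteq2^\nn$ with the following property.
For every $\Pi^0_1$ class $\mathcal{C}\subseteq\mathcal{K}$ containing $P^\dagger$, there are pairwise disjoint nonempty finite sets $E_0,E_1,\ldots\subseteq P^\dagger$ such that $E_i\cup E_j\in\mathcal{C}$ for all $i\leq j$.
\end{lemma}

\begin{proof}
At stage $s$ we have a nonempty clopen set $P_s$, and finite sets $R_0\subseteq\dots\subseteq R_l$ of strings extendible in $P_s$.
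The set $R_0$ consists of the empty string, and for $e<l$ each string in $R_e$ has two incomparable extensions in $R_{e+1}$.
Some numbers $e<l$ are {\em marked}.
Initially $P_0=2^\nn$ and $l=0$.

An unmarked $e<l$ {\em requires attention} at stage $s+1$ if some nonempty set $H$ of strings of equal length has entered $W_e$ by stage $s$, and all strings in $H\cup R_e$ are extendible in $P_s\cap\bigcup_{\sigma\in H}[\sigma]$.
If there is such an $e$, the least one {\em acts}.
We let $P_{s+1}$ be this intersection, mark $e$, unmark all larger numbers, and discard $R_j$ for $j>e$.
We then choose a new $R_{e+1}\supseteq H\cup R_e$ with the properties above, and set $l=e+1$.
If no number requires attention, we put $P_{s+1}=P_s$ and append a set $R_{l+1}$.
These choices are possible because $P_{s+1}$ is clopen.

By induction, each $e$ acts finitely often, and each $R_e$ reaches a final value.
Put $P^\dagger=\bigcap_sP_s$.
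By compactness, each string $\rho$ in a final $R_e$ is extendible in $P^\dagger$.
The splitting condition then shows that $P^\dagger\cap[\rho]$ is infinite.

Suppose that $P^\dagger\in\mathcal{C}_e$.
If $e$ were marked permanently, by an action with a set $H$ of strings of length $n$, then we would have $P^\dagger\res n=H\in W_e$.
So $e$ is eventually unmarked and never again requires attention.
Let $Q\subseteq P^\dagger$ be a closed set in which all strings of the final $R_e$ are extendible.
If $Q\res n\in W_e$ for some $n$, then $e$ would require attention at all large stages, with $H=Q\res n$.
Hence $Q\in\mathcal{C}_e$.
It remains to choose disjoint finite sets $E_i\subseteq P^\dagger$, each meeting $[\rho]$ for every $\rho\in R_e$.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $Z\subseteq\rr^d$ be a $\Pi^0_1$ continuum with $Z\equiv_MP^\dagger$.
Then there are distinct points $p_1,\dots,p_6$ and continua $Z_{ij}=Z_{ji}\subseteq Z$, for $i\neq j$, such that $p_i,p_j\in Z_{ij}$, and $Z_{ij}\cap Z_{kl}=\emptyset$ whenever $\{i,j\}\cap\{k,l\}=\emptyset$.
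\end{lemma}

\begin{proof}
Define $F$ from the reduction $P^\dagger\leq_MZ$.
The other reduction gives a computable map $h:P^\dagger\to Z$.
Let $\mathcal{C}$ consist of all $Q\in\mathcal{K}$ such that $Q\subseteq P^\dagger$ and $h(Q)$ lies in one component of $F(Q)$.
Since $F(P^\dagger)=Z$ is connected, $P^\dagger\in\mathcal{C}$.
We have $Q\notin\mathcal{C}$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] Some string is extendible in $Q$ but not in $P^\dagger$.
\item[(ii)] $h(P^\dagger\cap[\sigma])\subseteq U_\tau$ for some $\sigma$ extendible in $Q$ and some $\tau$ not extendible in $Q$.
\item[(iii)] There are disjoint cubical sets $L_0,L_1$ whose interiors cover $F(Q)$, and strings $\sigma_0,\sigma_1$ extendible in $Q$, such that $h(P^\dagger\cap[\sigma_i])$ lies in the interior of $L_i$ for each $i<2$.
\end{enumerate}
Indeed, (i) says that $Q\not\subseteq P^\dagger$.
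If (i) fails, then (ii) says that $h(Q)\not\subseteq F(Q)$.
If both fail, then (iii) says that $h(Q)$ meets two components of $F(Q)$, since distinct components of a compact set are separated by a clopen partition.
All three conditions are semidecidable, so $\mathcal{C}$ is $\Pi^0_1$.

Take the sets $E_i$ from Lemma \ref{lem:generic}, and choose $p_i\in h(E_i)$.
Let $Z_{ij}$ be the component of $F(E_i\cup E_j)$ containing $h(E_i\cup E_j)$.
The required disjointness follows from (\ref{eq:disj}).
So does the distinctness of the points, as $p_i\in F(E_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Take $p_i$ and $Z_{ij}$ from Lemma \ref{lem:graph}.
Fix cubical neighborhoods $M_{ij}$ of the $Z_{ij}$ with the same disjointness property.
For all large $k$, the connected open set $O(Z_{ij};2^{-k})$ lies in $M_{ij}$ and contains a polygonal arc from $p_i$ to $p_j$.

\medskip
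(1) The intersection of the continua $Z_{14}\cup Z_{12}\cup Z_{23}$ and $Z_{34}$ is the union of $Z_{14}\cap Z_{34}$ and $Z_{23}\cap Z_{34}$.
These are disjoint nonempty closed sets.

\medskip
(2) If $d\leq2$, the polygonal arcs give a planar drawing of the complete graph on five vertices in which no two nonadjacent edges meet.
By van Kampen's theorem \cite{vK}, there is no such drawing.

\medskip
(3) Suppose that $Z\subseteq\rr^3$ is contractible.
We show that $Z$ is pinned.
This suffices, since the class $\mathcal{C}$ of Lemma \ref{lem:pinned} would then have the disjoint members $E_0$ and $E_1$ of Lemma \ref{lem:generic}.

We take homology and linking numbers modulo $2$.
For disjoint polyhedra $M,M'\subseteq\rr^3$, the linking number is a bilinear pairing of $H_1(M)$ with $H_1(M')$, compatible with inclusions.
The theorem of Conway--Gordon \cite{CG} and Sachs \cite{Sac} states that every polygonal embedding of the complete graph on six vertices into $\rr^3$ contains two disjoint $3$-cycles with linking number $1$.

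By general position, for each large $k$ we may choose the arcs in the sets $O(Z_{ij};2^{-k})$ so that they form such an embedding.
Let $\Gamma_k$ and $\Gamma'_k$ be linked $3$-cycles in it.
Pass to an infinite set of $k$ on which the two triples of vertices are constant, say $123$ and $456$.
Put $M=M_{12}\cup M_{23}\cup M_{13}$ and $M'=M_{45}\cup M_{56}\cup M_{46}$.
These sets are disjoint and have finite homology groups.
So we may also assume that the classes $\beta=[\Gamma_k]\in H_1(M)$ and $\beta'=[\Gamma'_k]\in H_1(M')$ do not depend on $k$.
Let $\mathcal{L}$ consist of the cubical sets $L$ such that:
\begin{enumerate}
\item[(L1)] some class in $H_1(L\cap M)$ maps to $\beta$ in $H_1(M)$ and to $0$ in $H_1(L)$;
\item[(L2)] some class in $H_1(L\cap M')$ maps to $\beta'$ in $H_1(M')$.
\end{enumerate}
This family is decidable, by linear algebra on a common subdivision.

Suppose that $L,L'\in\mathcal{L}$ are disjoint.
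Take a class as in (L1) for $L$, and a class as in (L2) for $L'$.
Their linking number is $1$ when computed in $M$ and $M'$, and is $0$ when computed in $L$ and $L'$.
So any two members of $\mathcal{L}$ meet.

Finally, let $L$ be a cubical neighborhood of $Z$.
By Tietze's theorem, a contraction of $Z$ extends to a homotopy of $\rr^3$ from the identity to a constant map.
For large $k$, this homotopy keeps $O(Z;2^{-k})$ inside $L$.
For such a $k$ in our infinite set, $\Gamma_k$ and $\Gamma'_k$ lie in $L$, and $\Gamma_k$ is null-homotopic in $L$.
Hence $L\in\mathcal{L}$, and $Z$ is pinned.
\end{proof}

\section{Immediate Consequences}

\subsection{The Least Dimensions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A $\Pi^0_1$ continuum in $\rr^1$ is a computable point or contains a rational.
Together with Kihara's dendroid \cite{Kih} and \cite[Theorem 7.1]{BLMP}, this gives column (a) and the first entry of column (b).
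The rest of column (b) follows from Theorems \ref{thm:dendroid} and \ref{thm:plane}.
Column (c) follows from Theorems \ref{thm:simply}, \ref{thm:contr} and \ref{thm:generic}.
\end{proof}

For continua which are both contractible and locally connected, Theorems \ref{thm:peano} and \ref{thm:generic} show that the entry in column (c) is $4$ or $5$.
We do not know which.

\begin{question}
Does Theorem \ref{thm:peano} hold in $\rr^4$?
\end{question}

\subsection{Weihrauch Degrees}

Brattka, Le Roux, Miller and Pauly \cite{BLMP} proved that finding a point in a path-connected closed subset of $[0,1]^3$, given by negative information, is equivalent to weak K\H{o}nig's lemma.
Construction \ref{con:D} is uniform, so a much smaller class of instances is enough.

\begin{cor}
Closed choice restricted to contractible dendroids in $[0,1]^3$ is strongly Weihrauch equivalent to weak K\H{o}nig's lemma.
\end{cor}

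\begin{proof}
Weak K\H{o}nig's lemma is strongly Weihrauch equivalent to closed choice on $[0,1]^3$, and to the parallelization of ${\sf LLPO}$ (see \cite[Section 2]{BLMP}).
The latter amounts to finding an element of $\Sep(A,B)$ from enumerations of arbitrary disjoint sets $A$ and $B$.
By Lemma \ref{lem:embed} and rescaling, fix a computable embedding $f:D\to[0,1]^3$.
From the enumerations we compute negative information for the contractible dendroid $f(X(A,B))$.
From any of its points we compute the preimage in $D$, and hence an element of $\Sep(A,B)$, without consulting the enumerations again.
\end{proof}

\end{document}
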